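# Deadzone-Adapted Certainty-Equivalence Control Without Matching or Growth Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Suppose that a nonlinear system depends linearly on constant parameters and that, when these are known, it is globally stabilized by a feedback depending continuously on them. We show that it can then be globally regulated, without knowledge of the parameters, by a finite-dimensional, time-invariant controller that is as smooth as the data. No matching condition, growth condition, parameter bound, excitation or switching is needed, and the parameter set may be any open set. This solves the global adaptive stabilization problem studied by Praly, Bastin, Pomet and Jiang. The controller uses a non-decreasing gain with a deadzone, which acts on the identifier instead of the feedback law. Two counterexamples show that the conclusion fails, for all causal controllers, under nonlinear parameterization or arbitrarily small disturbances.

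**Keywords:** Adaptive Control, Certainty Equivalence, Deadzone, Feedback Stabilization.

## 1. Introduction

A basic question of adaptive control is whether a plant that can be stabilized when its parameters are known can also be regulated when they are not. For linearly parameterized nonlinear plants and controllers described by ordinary differential equations, the problem was studied in general form by Praly, Bastin, Pomet and Jiang [21] and by Pomet and Praly [20]. Stabilizability alone gave local results. Global results have required an additional property: a matching condition or a growth condition (see [20, 21]), a triangular structure (see [10]), or an adaptive control Lyapunov function (see [11]). The dense search of [17] has nonlinear versions (see [3, 19]). Such a search needs a member of a countable family of feedbacks to stabilize the true plant globally, which does not follow from stabilizability for each parameter value.

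The most general results known to us are the regulation-triggered schemes of Karafyllis, Kontorinaki and Krstic [4, 5]. They need no growth condition, and [4] needs no excitation. Like supervisory schemes (see [2]), they are hybrid. The identifier in [4] applies a discontinuous map to exactly initialized integrals, which may grow without bound, and the parameter set is convex. Lopez and Slotine proposed continuous schemes with adjustable adaptation rates [14, 15], and the relation between adaptive stabilizability and stabilizability for each parameter value is raised at the end of [14]. Theorem 1 of [14] does not settle the problem, because its closed loop can have a finite escape time (see Section 3).

Here we solve the problem with an idea taken from the Deadzone-Adapted Disturbance Suppression (DADS) control of Karafyllis, Krstic and Aslanidis [7] (see also [6, 8, 9], and [18] for the deadzone). A DADS controller has a gain that never decreases and is frozen in a deadzone. Every sufficiently large value of the gain overcomes the uncertainty, and therefore the gain stays bounded. In [7] the gain multiplies nonlinear damping terms, whose construction uses the strict feedback form. A general plant admits no such terms. We leave the nominal feedback unchanged and let the gain determine how data are weighted and when estimates are passed to the feedback.

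To our knowledge, this is the first smooth finite-dimensional controller that achieves global boundedness and regulation from stabilizability alone. It also handles nonconvex and disconnected parameter sets, which are not covered by [4] and which arise when control directions are unknown. Finally, we show that the result cannot be extended to smooth nonlinear parameterizations or to disturbed plants, even with hybrid or infinite-dimensional controllers.

Section 2 contains the controller and the three theorems. An example and a comparison follow in Section 3. The proofs occupy Section 4, and Section 5 lists some remaining questions.

**Notation and Basic Notions.**

* $\mathbb{R}_+=[0,+\infty)$. A prime denotes transposition, and $|\cdot|$ is the Euclidean norm of a vector or the Frobenius norm of a matrix. $S_+$ is the set of symmetric positive definite $p\times p$ matrices. Smooth means $C^\infty$.
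* $\varphi(s)=se^{-1/s}$ for $s>0$ and $\varphi(s)=0$ for $s\le0$. This smooth deadzone function satisfies $\varphi(s)\ge s-1$.
* $\chi:\mathbb{R}\to[0,1]$ is a fixed smooth function with $\chi(s)=0$ for $s\le1/2$ and $\chi(s)=1$ for $s\ge1$.
* For a continuous vector field $g$, the origin is *Globally Asymptotically Stable (GAS)* for $\dot x=g(x)$ if there is $\gamma\in KL$ such that all solutions satisfy $|x(t)|\le\gamma(|x(0)|,t)$. Input-to-State Stability (ISS) is understood as in [22].

## 2. Main Results

We consider the plant

$$\dot x=f(x,u)+F(x,u)\theta,\qquad x\in\mathbb{R}^n,\ u\in\mathbb{R}^m,\ \theta\in\Theta \tag{2.1}$$

where $f,F$ are known continuous mappings, $\Theta\subseteq\mathbb{R}^p$ is a known non-empty open set, and $\theta$ is constant and unknown. The plant need not be affine in $u$ or forward complete. We make one assumption.

**Assumption (A):** *There is a continuous $k:\mathbb{R}^n\times\Theta\to\mathbb{R}^m$ such that, for each $v\in\Theta$, the origin is GAS for*

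$$\dot x=g(x,v):=f(x,k(x,v))+F(x,k(x,v))v \tag{2.2}$$

No uniformity in $v$ and no rate of convergence are required. Both of our controllers contain the equations

$$\dot z=\left(1+|x|^2+|f(x,u)|^2+|F(x,u)|^2\right)\varphi\left(|x|^2-z\right) \tag{2.3}$$

$$\dot\xi=f(x,u)+(1+a)(x-\xi),\qquad \dot\Omega=F(x,u)-(1+a)\Omega \tag{2.4}$$

$$\dot{\hat\theta}=e^{2L(z)}P\Omega'\left(x-\xi-\Omega\hat\theta\right),\qquad \dot P=-\rho\, e^{2L(z)}P\Omega'\Omega P \tag{2.5}$$

$$\dot\eta=\sigma\,(y-\eta) \tag{2.6}$$

Here $L:\mathbb{R}\to\mathbb{R}_+$ is a smooth non-decreasing design function, and

$$a:=\frac{dL}{dz}(z)\,\dot z\ge0,\qquad \sigma:=e^{-L(z)}+a \tag{2.7}$$

where $\dot z$ stands for the right-hand side of (2.3). The quantities $u,y,\rho$ are specified in the theorems. The state is

$$X=(x,z,\xi,\Omega,\hat\theta,P,\eta)\in\mathcal X:=\mathbb{R}^n\times\mathbb{R}\times\mathbb{R}^n\times\mathbb{R}^{n\times p}\times\mathbb{R}^p\times S_+\times\mathbb{R}^p$$

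Equation (2.3) is an update law of DADS type whose deadzone is the set $|x|^2\le z$. Apart from their gains, (2.4) and (2.5) are the usual regressor filters and least-squares identifier (see [10, 21]). The feedback uses the parameter value $\eta$.

**Theorem 1 (Stabilizability implies adaptive stabilizability):** *Let (A) hold with $\Theta=\mathbb{R}^p$. There is a smooth non-decreasing $L:\mathbb{R}\to\mathbb{R}_+$ such that system (2.1), (2.3)–(2.7) with*

$$u=k(x,\eta),\qquad y=\hat\theta,\qquad \rho=\chi(|x|^2) \tag{2.8}$$

*has the following properties.*

**(i)** *For each compact $D\subset\mathcal X\times\Theta$ there is $B>0$ such that every maximal solution with $(X(0),\theta)\in D$ is defined on $\mathbb{R}_+$ and satisfies*

$$\sup_{t\ge0}\left(|X(t)|+|u(t)|\right)\le B,\qquad \lim_{t\to+\infty}x(t)=0 \tag{2.9}$$

**(ii)** *Along every solution, $P(t)$ is constant for large $t$.*

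**(iii)** *For all $\theta\in\mathbb{R}^p$ and $\varepsilon,R>0$ there is $\delta>0$ such that the inequalities*

$$|z(0)|+|P(0)|+|P^{-1}(0)|\le R,\qquad |x(0)|+|\xi(0)|+|\Omega(0)|+|\hat\theta(0)-\theta|+|\eta(0)-\theta|\le\delta$$

*imply $|x(t)|+|\hat\theta(t)-\theta|+|\eta(t)-\theta|\le\varepsilon$ for all $t\ge0$.*

If $f,F,k$ are smooth or locally Lipschitz, then so is the controller, and solutions are unique. The input takes only values taken by $k$, so input constraints respected by the nominal feedback remain respected. By (ii), the coordinate $\log P$ is bounded along each solution. In this coordinate the controller evolves on a Euclidean space and its initial state is arbitrary.

The function $L$ is a smoothed staircase. While $z$ climbs a step, $\eta$ is pulled quickly towards $y$. While $z$ crosses a flat part, $\eta$ is almost constant. The flat parts are so long that (2.2) cannot produce the growth of $|x|$ needed to cross one. Each crossing therefore reveals a new direction of the parameter error, and $p+1$ consecutive crossings are impossible. This count is a quantitative version of the fact that the hybrid identifier in [4] changes its estimate at most $p$ times. Our identifier fits past data only approximately. We compensate by choosing the height of each flat part according to the next $p$ flat parts.

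When $\Theta\ne\mathbb{R}^p$, the estimate $\hat\theta$ may leave $\Theta$. We correct it by a vector of the form $P\beta$, as Lozano and Zhao [16] did for linear plants. We look for $\beta$ along a dense curve, following Mårtensson [17], and a second gain with a deadzone drives the search. Fix

* a smooth $\omega:\mathbb{R}^p\to\mathbb{R}_+$ with $\Theta=\{v:\omega(v)>0\}$, which exists for every open set;
* a smooth $\beta:\mathbb{R}\to\mathbb{R}^p$ such that $\beta([s,+\infty))$ is dense in $\mathbb{R}^p$ for every $s$.

**Theorem 2 (Arbitrary open parameter sets):** *Let (A) hold. There is a smooth non-decreasing $L:\mathbb{R}\to\mathbb{R}_+$ such that system (2.1), (2.3)–(2.7) with*

$$u=\chi\left(e^{\zeta}\omega(\eta)\right)k(x,\eta),\quad y=\hat\theta+P\beta(\zeta),\quad \rho=1,\quad \dot\zeta=\sigma\,\varphi\left(2-e^{\zeta}\omega(y)\right) \tag{2.10}$$

*where $u:=0$ for $\eta\notin\Theta$, has property (i) of Theorem 1, with $X\in\mathcal X$ replaced by $(X,\zeta)\in\mathcal X\times\mathbb{R}$.*

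The cutoff in (2.10) vanishes near every point with $\eta\notin\Theta$, so this controller also has the regularity of $f,F,k$.

The last theorem marks the limits of these results. A *causal controller* is a rule, possibly not defined for all paths, that assigns an input $u\in L^\infty([0,T])$ to a continuous path $x$ on $[0,T]$ and is compatible with restriction to shorter intervals. This includes deterministic hybrid, sampled-data and delay controllers. The controller *succeeds from $x_0$* for a given plant if the closed loop with $x(0)=x_0$ has exactly one solution on each $[0,T]$, and the resulting solution on $\mathbb{R}_+$ is bounded.

**Theorem 3 (Disturbances and nonlinear parameterization):** *There are two smooth systems of the form*

$$\dot x=f_0(x,\theta)+f_1(x)u+(0,0,0,d)',\qquad x\in\mathbb{R}^4,\quad u,\theta,d\in\mathbb{R} \tag{2.11}$$

*each of which is made ISS with respect to $d$, for every $\theta$, by a feedback $k(x,\theta)$ that is smooth on $\mathbb{R}^5$, and which have the following properties.*

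**(a)** *In the first system $f_0$ is affine in $\theta$. For each $\delta>0$ there is an $x_0$ from which no causal controller succeeds for all $\theta\in[0,1]$ and all continuous $d$ with $|d(t)|\le\delta e^{-t}$.*

**(b)** *For the second system with $d\equiv0$, there is an $x_0$ from which no causal controller succeeds for all $\theta\in[0,1]$.*

Theorem 1 applies to the first system when $d\equiv0$. Thus the robustness to disturbances obtained in [7] for strict-feedback systems is unattainable under (A) alone.

## 3. Illustrative Example

Consider the system

$$\dot x_1=x_2+\theta_1x_3^2,\qquad \dot x_2=x_3,\qquad \dot x_3=\theta_2x_1x_3^2+\theta_3u \tag{3.1}$$

with the disconnected parameter set $\Theta=\{\theta\in\mathbb{R}^3:\theta_3\ne0\}$. It is in neither strict feedback nor feedforward form, and its control direction is unknown. It also has finite escape times: for $\theta_1=\theta_2=1$, $u\equiv0$ and $x(0)=(1,1,1)'$ we have $\dot x_3\ge x_3^2$.

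For known $\theta$, a forwarding design gives

$$s=x_1+2x_2+x_3+\frac{\theta_1}{4}\left(x_2^2+x_3^2\right),\qquad w=-x_3-\left(1+\frac{\theta_1x_3}{2}\right)s$$

$$k(x,\theta)=\theta_3^{-1}\left(w-x_2-2x_3-\theta_2x_1x_3^2\right) \tag{3.2}$$

Under this feedback $\dot s=(1+\theta_1x_3/2)w$. Hence the positive definite, radially unbounded function $V=(s^2+x_2^2+x_3^2)/2$ satisfies $\dot V=-2x_3^2-w^2$. If $x_3\equiv w\equiv0$ along a solution, then $s\equiv x_2\equiv0$. LaSalle's principle gives (A). Theorem 2 with $\omega(v)=v_3^2$ then provides one smooth controller that regulates (3.1), with bounded states, for all $\theta\in\Theta$ and all initial conditions.

For comparison, we explain why the scheme of [14] does not yield Theorem 1. Its adaptation rate $\upsilon$ is a function of an auxiliary state and is required to have a lower bound $\underline\upsilon>0$. Take $\dot x=\theta x+u$, $u=-(\hat\theta+1)x$ and $V=e^{\hat\theta}x^2$, which meet the hypotheses of Theorem 1 in [14]. The update law (2) of that paper gives

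$$\dot{\hat\theta}=2\Gamma\upsilon V,\qquad \frac{d}{dt}\ln\upsilon=-\frac{V}{V+c}\,\dot{\hat\theta}$$

with constants $\Gamma,c>0$. Let $\hat\theta(0)=0$ and $x^2(0)\ge c$. As long as $\hat\theta\le\theta-1$, we have $V\ge c$, and hence $\dot{\hat\theta}\ge2\Gamma\underline\upsilon c$ and $\upsilon\le\upsilon|_{t=0}\,e^{-\hat\theta/2}$. A solution defined on $\mathbb{R}_+$ would reach $\hat\theta=\theta-1$, which contradicts $\upsilon\ge\underline\upsilon$ for large $\theta$. So the solution escapes in finite time. Without the lower bound on $\upsilon$, the Lyapunov function used in [14] no longer bounds $x$.

## 4. Proofs

We begin with the construction of $L$, which is the same for Theorem 1 and Theorem 2. In the case of Theorem 1 we set $\omega\equiv1$.

**Lemma 4 (Crossing an annulus):** *Let (A) hold, let $K\subset\Theta$ be compact and let $r>0$. There are $R>r$, $T\ge1$ and $\varepsilon>0$ with the following property. If $v\in K$ and a continuous $x:[s,\bar s]\to\mathbb{R}^n$ satisfies $|x(s)|=r$, $|x(\bar s)|=R$ and $r\le|x(\cdot)|\le R$, then for some $t\in(s,\min(\bar s,s+T)]$*

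$$\left|x(t)-x(s)-\int_s^tg(x(\tau),v)\,d\tau\right|>\varepsilon \tag{4.1}$$

**Proof of Lemma 4:** Otherwise, for each integer $i\ge1$ the triple $R=r+i$, $T=i$, $\varepsilon=1/i$ has a counterexample $(x_i,v_i)$ with $s=0$. Passing to a subsequence, let $v_i\to v\in K$. Let $\gamma$ be the $KL$ function of (2.2) for this $v$. Choose $R^*>\max(r,\gamma(r,0))$ and $T^*>0$ with $\gamma(r,T^*)<r$.

For large $i$, let $\tau_i$ be the minimum of $T^*$ and the first time at which $|x_i|=R^*$. On $[0,T^*]$ the function $x_i(\min(t,\tau_i))$ differs by at most $1/i$ from

$$x_i(0)+\int_0^{\min(t,\tau_i)}g(x_i(\tau),v_i)\,d\tau$$

The latter functions are uniformly bounded and uniformly Lipschitz. By the Arzelà–Ascoli theorem, along a subsequence they converge uniformly to some $x$, and $\tau_i\to\tau^*$. On $[0,\tau^*]$ the limit solves (2.2), with $|x(0)|=r$ and $|x(\cdot)|\ge r$. Moreover, either $\tau^*=T^*$ or $|x(\tau^*)|=R^*$. Both alternatives contradict the $KL$ estimate. ◁

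**Remark:** The constants are explicit when a Lyapunov function is available. Suppose that $r\ge1$ and that $\alpha_1(|x|)\le V(x,v)\le\alpha_2(|x|)$ and $\frac{\partial V}{\partial x}g\le-V$ for $v\in K$, with $\alpha_1,\alpha_2\in K_\infty$. By Gronwall's inequality one may take

$$R=1+\alpha_1^{-1}(\alpha_2(r)),\qquad T=1+\ln\frac{\alpha_2(r)}{\alpha_1(r/2)},\qquad \varepsilon=\frac14e^{-\ell T}$$

where $\ell$ is a Lipschitz constant of $g(\cdot,v)$ on $|x|\le R$, valid for all $v\in K$.

**Construction of $L$.** For $j\ge1$ let $K_j=\{v:|v|\le j,\ \omega(v)\ge1/j\}$, a compact subset of $\Theta$. Put $z_1=1$. Given $z_j$, let $r_j=\sqrt{z_j+j}$, let $R_j,T_j,\varepsilon_j$ be given by Lemma 4 for $K_j$ and $r_j$, and put $z_{j+1}=R_j^2+1$. Then $j\le z_j<R_j^2<z_{j+1}$. Define

$$H_j=jT_j\left(1+\max_{|x|\le R_j,\ v\in K_j}|F(x,k(x,v))|\right),\qquad c_j=\frac{\varepsilon_j}{2H_j} \tag{4.2}$$

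where a maximum over the empty set is zero. By uniform continuity there is $\delta_j>0$ such that

$$|f(x,k(x,\bar v))+F(x,k(x,\bar v))v-g(x,v)|\le\frac{\varepsilon_j}{2T_j} \tag{4.3}$$

whenever $|x|\le R_j$, $v,\bar v\in K_j$ and $|v-\bar v|\le\delta_j$.

None of these sequences depends on $L$. Starting from $L_0=1$, we can therefore choose $L_1,L_2,\dots$ successively so that

$$L_j\ge2L_{j-1},\qquad 2jT_je^{-L_j}\le\delta_j,\qquad 5\,(p+1)!\,e^{-L_j/2}<c_jc_{j+1}\cdots c_{j+p} \tag{4.4}$$

Let $L:\mathbb{R}\to\mathbb{R}_+$ be any smooth non-decreasing function that equals $L_j$ on $[z_j,R_j^2]$ for every $j\ge1$.

In the next three lemmas, a *trajectory* is a solution $X:[0,t_{\max})\to\mathcal X$ of (2.1), (2.3)–(2.7) corresponding to continuous signals $u,y,\rho$, where $0\le\rho\le1$ and $\rho=1$ whenever $|x|\ge1$. Both closed loops produce trajectories. We write

$$\mu=x-\xi-\Omega\theta,\qquad E=x-\xi-\Omega\hat\theta,\qquad |w|_t^2=w'P^{-1}(t)w\quad(w\in\mathbb{R}^p)$$

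**Lemma 5 (A priori estimates):** *Every trajectory satisfies $|\mu(t)|\le e^{-t}|\mu(0)|$ and*

$$|x(t)|^2\le z(t)+\max\left(|x(0)|^2-z(0),\,2+|\theta|\right) \tag{4.5}$$

$$P^{-1}(t)=P^{-1}(0)+\int_0^t\rho\,e^{2L(z)}\Omega'\Omega\,d\tau \tag{4.6}$$

$$|\theta-\hat\theta(t)|_t^2+\int_0^te^{2L(z)}|E|^2d\tau\le C_0^2:=|\theta-\hat\theta(0)|_0^2+\frac12e^{2L(z(0))}|\mu(0)|^2 \tag{4.7}$$

*Moreover, for $s\le t$ there is a point $\bar y$ in the convex hull of $y([s,t])$ such that*

$$\eta(t)=\lambda\eta(s)+(1-\lambda)\bar y,\qquad 0<\lambda\le e^{L(z(s))-L(z(t))}\le1 \tag{4.8}$$

**Proof of Lemma 5:** Let $N$ be the first factor on the right of (2.3). Since $2x'\dot x\le(1+|\theta|)N$, we have

$$\frac{d}{dt}\left(|x|^2-z\right)\le N\left(1+|\theta|-\varphi(|x|^2-z)\right)$$

The right-hand side is non-positive when $|x|^2-z\ge2+|\theta|$, which proves (4.5). Differentiation of $P^{-1}$ gives (4.6).

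From (2.1) and (2.4) we get $\dot\mu=-(1+a)\mu$. Since $a=\frac{d}{dt}L(z)$, it follows that

$$e^{L(z(t))}\mu(t)=e^{-t}e^{L(z(0))}\mu(0)$$

which gives the bound on $\mu$. Using $\Omega(\theta-\hat\theta)=E-\mu$ and $\rho\le1$, we obtain

$$\frac{d}{dt}|\theta-\hat\theta(t)|_t^2=e^{2L(z)}\left(\rho|E-\mu|^2-2(E-\mu)'E\right)\le e^{2L(z)}\left(|\mu|^2-|E|^2\right)$$

Integration gives (4.7). Finally, (4.8) is the variation of constants formula for (2.6), with $\lambda=\exp(-\int_s^t\sigma\,d\tau)$ and $\sigma\ge a$. ◁

By (4.6), $|w|_t$ is non-decreasing in $t$, and $|w|^2\le|P(0)|\,|w|_t^2$. The next lemma is the step that bounds the gain.

**Lemma 6 (At most $p$ consecutive regular crossings):** *Suppose that a trajectory and a constant $C\ge1$ satisfy, for all $t\in[0,t_{\max})$,*

$$z(0)\le C,\qquad |x(t)|^2\le z(t)+C,\qquad \max\left(|\theta-y(t)|_t,\,|\theta-y(t)|,\,|\theta-\eta(t)|\right)\le C \tag{4.9}$$

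*For an integer $j>C$, let $t_j$ and $\bar t_j$ be the first times at which $z=z_j$ and $z=R_j^2$, respectively. Call $j$ regular if these times exist and if $\eta\in K_j$ and $u=k(x,\eta)$ on $[t_j,\bar t_j]$. Then there are no $p+1$ consecutive regular integers.*

**Proof of Lemma 6:** *Step 1: each regular crossing detects the current parameter error.* Let $j$ be regular. By (4.9), $|x(t_j)|\le r_j$. Also $|x(\bar t_j)|\ge R_j$, since otherwise $\dot z$ would vanish near $\bar t_j$, contradicting the definition of $\bar t_j$ as a first time. Hence $[t_j,\bar t_j]$ contains an interval $[s_j,\bar s_j]$ on which $r_j\le|x|\le R_j$, with $|x(s_j)|=r_j$ and $|x(\bar s_j)|=R_j$. On this interval $L(z)=L_j$, $a=0$ and $\rho=1$.

Apply Lemma 4 with $v=\eta(s_j)$. Let $s_j^*$ be the resulting time and let $I_j=[s_j,s_j^*]$, an interval of length at most $T_j$. Define

$$w_j=\theta-\eta(s_j),\qquad \Phi_j=\int_{I_j}F(x,u)\,d\tau$$

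On $I_j$ we have $|\dot\eta|\le2je^{-L_j}$, so $|\eta-v|\le\delta_j$ by (4.4). Furthermore,

$$\dot x-g(x,v)=\big[f(x,k(x,\eta))+F(x,k(x,\eta))v-g(x,v)\big]+F(x,u)w_j$$

By (4.3), the integral of the bracket over $I_j$ has norm at most $\varepsilon_j/2$. Thus (4.1) and (4.2) give

$$|\Phi_jw_j|\ge\frac{\varepsilon_j}{2}=c_jH_j,\qquad |\Phi_jw|\le H_j\ \text{ for all } |w|\le j \tag{4.10}$$

*Step 2: $\Phi_j$ almost annihilates all later errors.* Put $h=e^{-L_j/2}\le1$. Fix $t\ge s_j^*$ and consider the constant vector $w=\theta-y(t)$. By (4.6) and (4.9),

$$|w|\le j,\qquad \int_{I_j}|\Omega(\tau)w|^2d\tau\le e^{-2L_j}|w|_t^2\le j^2h^4$$

Let $\psi(\tau)=\min\left(1,(\tau-s_j)/h,(s_j^*-\tau)/h\right)$. Since $F(x,u)=\dot\Omega+\Omega$ on $I_j$, integration by parts yields

$$\Phi_jw=\int_{I_j}(1-\psi)F(x,u)w\,d\tau+\int_{I_j}(\psi-\dot\psi)\Omega w\,d\tau$$

The first integrand vanishes outside a set of measure at most $2h$, so the first integral has norm at most $2hH_j$. By the Cauchy–Schwarz inequality, the second has norm at most $(2/h)\sqrt{T_j}\,jh^2\le2hH_j$. Therefore

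$$|\Phi_j(\theta-y(t))|\le4hH_j\quad\text{for all } t\in[s_j^*,t_{\max}) \tag{4.11}$$

Now let $l>j$ be regular, and use (4.8) on $[s_j^*,s_l]$. There $\lambda\le e^{L_j-L_l}\le e^{-L_j}\le h$. Combining (4.10) and (4.11), we get

$$|\Phi_jw_l|\le5H_je^{-L_j/2} \tag{4.12}$$

*Step 3: dimension count.* Suppose that $j,\dots,j+p$ are regular. For $i,l$ in this range define

$$A_{il}=\frac{(\Phi_iw_i)'\Phi_iw_l}{H_i|\Phi_iw_i|}$$

Since $|w_l|\le C<i$, estimates (4.10) and (4.12) give

$$|A_{il}|\le1,\qquad A_{ii}\ge c_i,\qquad |A_{il}|\le5e^{-L_j/2}\ \text{ for } l>i$$

In the expansion of $\det A$, every permutation other than the identity uses an entry above the diagonal. Hence, by (4.4),

$$\det A\ge c_j\cdots c_{j+p}-5\,(p+1)!\,e^{-L_j/2}>0$$

But the $p+1$ vectors $w_l\in\mathbb{R}^p$ are linearly dependent, and therefore so are the columns of $A$. This is a contradiction. ◁

**Lemma 7 (Convergence):** *Consider a trajectory on $\mathbb{R}_+$ with $X$ and $u$ bounded. Suppose that, for large $t$, $u=k(x,\eta)$ and $\eta$ lies in a compact set $K\subset\Theta$. If $\dot\eta\to0$ and $\Omega(\theta-\eta)\to0$, then $x(t)\to0$.*

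**Proof of Lemma 7:** With $w=\Omega(\theta-\eta)$, equations (2.1) and (2.4) give, for large $t$,

$$\frac{d}{dt}(x-w)=g(x,\eta)+(1+a)w+\Omega\dot\eta \tag{4.13}$$

Since $a$ and $\Omega$ are bounded, the last two terms tend to zero. Let $x^*$ be a limit point of $x(t)$, and take $\tau_i\to+\infty$ with $x(\tau_i)\to x^*$ and $\eta(\tau_i)\to v\in K$.

Fix $T>0$. On $[0,T]$ the functions $\eta(\tau_i-T+\cdot)$ converge uniformly to $v$. Since $\dot x$ is bounded, a subsequence of $x(\tau_i-T+\cdot)$ also converges uniformly. By the integrated form of (4.13), its limit solves (2.2). Consequently $|x^*|\le\gamma(\sup_t|x(t)|,T)$, where $\gamma$ is the $KL$ function associated with $v$. As $T$ is arbitrary, $x^*=0$. ◁

**Proof of Theorem 1:** Consider a maximal solution with $(X(0),\theta)\in D$. Since $y=\hat\theta$, Lemma 5 gives a constant $C$, depending only on $D$, for which (4.9) holds and $|\eta|\le C$. Every integer $j>C$ for which $z$ reaches $R_j^2$ is then regular. By Lemma 6,

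$$z(0)\le z(t)<R^2_{\lfloor C\rfloor+1+p}$$

By (4.5), this bounds $x$, and hence $u$ and $F(x,u)$. Equation (2.4) gives $|\Omega|\le\max(|\Omega(0)|,\sup|F(x,u)|)$, so $\xi=x-\Omega\theta-\mu$ is bounded as well. Also $P(t)\le P(0)$. All these bounds depend only on $D$. By (4.6), $P$ stays in a compact subset of $S_+$ on bounded time intervals. Thus $t_{\max}=+\infty$ and the bound in (2.9) holds.

The derivative $\dot X$ is bounded, and $E$ is square integrable by (4.7). Barbalat's lemma gives $E\to0$. Hence $\dot{\hat\theta}\to0$ and $\Omega(\theta-\hat\theta)=E-\mu\to0$. In the equation

$$\frac{d}{dt}(\hat\theta-\eta)=-\sigma(\hat\theta-\eta)+\dot{\hat\theta}$$

the coefficient $\sigma$ lies between two positive constants. Therefore $\hat\theta-\eta\to0$, $\dot\eta\to0$ and $\Omega(\theta-\eta)\to0$. Lemma 7 gives $x\to0$, which proves (i). It follows that $\rho=0$ for large $t$, which proves (ii).

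For (iii), Kurzweil's theorem [12] provides a smooth, positive definite, radially unbounded $V$ with $\nabla V(x)g(x,\theta)<0$ for $x\ne0$. Choose $c>0$ so that $V(x)\le c$ implies $|x|\le\varepsilon/2$. By compactness there is $\varepsilon'\in(0,\varepsilon/4]$ such that $\dot V<0$ whenever $V(x)=c$ and $|\eta-\theta|\le\varepsilon'$. The constant $C_0$ in (4.7) tends to zero with $\delta$, uniformly over the initial conditions in (iii). For small $\delta$, (4.7) and (4.8) therefore give $|\hat\theta-\theta|\le\varepsilon'$ and $|\eta-\theta|\le\varepsilon'$ for all $t$, and also $V(x(0))<c$. Hence $V(x(t))\le c$ for all $t$. ◁

**Proof of Theorem 2:** Consider a maximal solution whose initial state and parameter lie in a compact set $D$. All constants in Steps 1–3 depend only on $D$.

*Step 1: the identifier has bounded variation.* Let $C_1\ge1$ be an upper bound for $C_0$ and $\operatorname{tr}P(0)$. Since $\rho=1$, we have $|\dot P|\le-\operatorname{tr}\dot P=e^{2L(z)}|\Omega P|^2$. With (4.7) and the Cauchy–Schwarz inequality, this gives

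$$\int_0^{t_{\max}}|\dot P|\,dt\le C_1,\qquad \int_0^{t_{\max}}|\dot{\hat\theta}|\,dt\le C_1^{3/2} \tag{4.14}$$

*Step 2: $\zeta$ is bounded.* Choose $\delta,\omega_0>0$ such that $|v-\theta|\le\delta$ implies $\omega(v)\ge\omega_0$. Put $\kappa=\delta/(2C_1)$ and

$$q(t)=\left(P(t)+\kappa^2I\right)^{-1}\left(\theta-\hat\theta(t)\right)$$

Apply the inequality $\sqrt s/(s+\kappa^2)\le1/(2\kappa)$ to the eigenvalues of $P$. Together with (4.7), it gives

$$|q|\le\frac{C_1}{2\kappa}=\frac{C_1^2}{\delta},\qquad |\theta-\hat\theta-Pq|=\kappa^2|q|\le\frac\delta4 \tag{4.15}$$

By the density property of $\beta$ and compactness, we can choose $\zeta_1<\zeta_2<\cdots$ such that $\zeta_1>\zeta(0)$, $e^{\zeta_1}\omega_0>2$, and each set $\beta((\zeta_i,\zeta_{i+1}))$ contains a point within $\delta/(4C_1)$ of every point of the closed ball of radius $C_1^2/\delta$.

Suppose that $\zeta$ reaches $\zeta_{i+1}$, and let $\tau_i$ denote the first time at which $\zeta=\zeta_i$. Pick $\zeta^*\in(\zeta_i,\zeta_{i+1})$ with $|\beta(\zeta^*)-q(\tau_i)|\le\delta/(4C_1)$. By (4.15),

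$$|\hat\theta(\tau_i)+P(\tau_i)\beta(\zeta^*)-\theta|\le\delta/2$$

Let $t^*\in(\tau_i,\tau_{i+1})$ be the first time at which $\zeta=\zeta^*$. Then $e^{\zeta^*}\omega(y(t^*))\le2$, since otherwise $\dot\zeta$ would vanish near $t^*$. Hence $\omega(y(t^*))<\omega_0$, and so

$$|\hat\theta(t^*)+P(t^*)\beta(\zeta^*)-\theta|>\delta$$

The last two displayed inequalities imply

$$\int_{\tau_i}^{\tau_{i+1}}\left(|\dot{\hat\theta}|+\left(C_1^2/\delta+\delta\right)|\dot P|\right)dt\ge\frac\delta2$$

By (4.14), this can hold only for a bounded number of indices $i$. Thus the non-decreasing function $\zeta$ is bounded by a constant.

*Step 3: $z$ is bounded.* We have $|\theta-y(t)|_t\le C_0+\sqrt{C_1}\,|\beta(\zeta(t))|$. By Step 2 and Lemma 5, there is a constant $C$ for which (4.9) holds, $|\eta|\le C$ and $e^\zeta\le C$.

By (4.14) and Step 2, $\int|\dot y|\,dt$ is bounded by a constant. The inequality $\frac{d}{dt}|y-\eta|\le-\sigma|y-\eta|+|\dot y|$, valid almost everywhere, then bounds $\int\sigma|y-\eta|\,dt$. Consequently the function

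$$\nu:=\dot\zeta+|\dot\eta|=\sigma\left[\varphi\left(2-e^\zeta\omega(y)\right)+|y-\eta|\right] \tag{4.16}$$

satisfies $\int_0^{t_{\max}}\nu\,dt\le C_2$ for a constant $C_2$.

Let $\Lambda=e^\zeta\omega(\eta)$. The triple $(\zeta,y,\eta)$ stays in a fixed compact set, and the bracket in (4.16) is positive wherever $\Lambda\le3/2$. So there is a constant $c>0$ such that

$$\nu\ge c|\dot\Lambda|\ \text{ always},\qquad \nu\ge c\sigma\ \text{ whenever }\Lambda\le3/2 \tag{4.17}$$

Let $j>C$ and suppose that $z$ reaches $z_{j+1}$. If $\Lambda\ge1$ on $[t_j,\bar t_j]$, then $u=k(x,\eta)$ and $\omega(\eta)\ge1/C$ there, so $j$ is regular. Hence, if $j$ is not regular, $\Lambda(t)<1$ for some $t\in[t_j,\bar t_j]$. On $[t,t_{j+1}]$ the function $\Lambda$ either reaches $3/2$ or stays below $3/2$, and

$$\int_t^{t_{j+1}}\sigma\,d\tau\ge L_{j+1}-L_j\ge1$$

In both cases (4.17) gives $\int_{t_j}^{t_{j+1}}\nu\,d\tau\ge c/2$. So at most $J=\lfloor2C_2/c\rfloor$ of these integers $j$ are not regular.

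Among $(J+1)(p+1)$ consecutive such integers there would be $p+1$ consecutive regular ones. By Lemma 6, $z$ therefore never reaches $z_l$ with $l=\lfloor C\rfloor+1+(J+1)(p+1)$. Global existence and the bound in (2.9) now follow as in the proof of Theorem 1.

*Step 4: convergence.* The functions $\zeta,y,\eta$ have bounded variation, so they converge. Since $\sigma$ has a positive lower bound and $\nu$ is integrable, the limit of the bracket in (4.16) is zero. Thus $y$ and $\eta$ have a common limit $v$, and $\lim\Lambda\ge2$. In particular, $v\in\Theta$, $u=k(x,\eta)$ for large $t$, and $\dot\eta\to0$.

For $t\le s$ we have $|\theta-y(s)|_t\le|\theta-y(s)|_s\le C$. Letting $s\to+\infty$ gives $|\theta-v|_t\le C$ for all $t$. By (4.6), $\Omega(\theta-v)$ is square integrable. Its derivative is bounded, so it tends to zero, and so does $\Omega(\theta-\eta)$. Lemma 7 gives $x\to0$. ◁

The last proof embeds in a smooth flow a mechanism known for discrete-time plants (see [1, 13]): the precision needed at each step exceeds the precision supplied by all earlier steps. Its notation is independent of the preceding proofs.

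**Proof of Theorem 3:** *Step 1: the systems.* Let $b:\mathbb{R}\to[0,2]$ be smooth, with compact support in $(0,1)$ and $\int b=1$. For (a), let $S(s)=s$. For (b), let $S$ be a smooth function with $S(s)=l$ whenever $l$ is an integer and $|s-l|\le1/4$.

Write $(x_1,x_2)=r\left(\cos\frac{2\pi\alpha}{3},\sin\frac{2\pi\alpha}{3}\right)$, where $\alpha\in[0,3)$ is read modulo 3. Put $h=e^{1-\alpha}S(e^{\alpha-1}r\theta)$ and consider

$$\begin{aligned}
\dot\alpha&=1\\
\dot r&=-r+\chi(r)\,b(\alpha-2)\,x_4^{10}\\
\dot x_3&=-x_3+\chi(r)\,b(\alpha)\,u\\
\dot x_4&=-x_4+\chi(r/2)\,b(\alpha-1)\,(h-x_3)+d
\end{aligned} \tag{4.18}$$

For $r\le1/2$ this is a linear, exponentially stable system in the coordinates $x$. All nonlinear terms vanish near $\alpha=0$ (mod 3). So (4.18) defines a smooth system of the form (2.11) on $\mathbb{R}^4$. In case (a) we have $h=r\theta$, and the system is affine in $\theta$.

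The input acts only when $\alpha\in(0,1)$, the parameter acts only when $\alpha\in(1,2)$, and $r$ can grow only when $\alpha\in(2,3)$. For $\alpha\in(0,2)$ the product $e^\alpha r$ is constant, so $\dot h=-h$.

*Step 2: known parameter.* Take $k(x,\theta)=8\chi(r)b(\alpha)(h-x_3)^3$, which is smooth. Under this feedback, $\frac{d}{dt}|x_3|\le-|x_3|$ whenever $|x_3|>|h|$. In each of the three phases, two of the variables $r,x_3,x_4$ obey linear equations. The third stays bounded, either by the preceding inequality or because its forcing term is bounded. Hence the closed loop is forward complete.

For $\alpha\in(0,2)$, the difference $\Delta=h-x_3$ satisfies

$$\dot\Delta=-\Delta-8\chi^2(r)b^2(\alpha)\Delta^3$$

Suppose that $\chi(r/2)b(\alpha-1)\ne0$ at a time $t\ge2$. Then $r>1$ throughout the preceding phase $\alpha\in(0,1)$. In that phase either $\Delta\equiv0$ or $\frac{d}{dt}\Delta^{-2}\ge16b^2(\alpha)$. Since $\int b^2\ge1$, it follows that $|\Delta(t)|\le1/4$. Consequently

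$$\limsup_{t\to+\infty}|x_4|\le\frac12+\|d\|_\infty,\qquad \limsup_{t\to+\infty}r\le2\left(\frac12+\|d\|_\infty\right)^{10}$$

These estimates bound $\limsup|h|$, and hence $\limsup|x_3|$, in terms of $\theta$ and $\|d\|_\infty$. If $\|d\|_\infty\le1/4$, then eventually $r<1/2$, and the linear equations give $\limsup|x|\le\|d\|_\infty$. Thus the closed loop has the asymptotic gain property and is GAS for $d\equiv0$. These two properties together are equivalent to ISS by Theorem 1 in [22].

*Step 3: unknown parameter.* In case (a), call $d$ admissible if it is continuous and $|d(t)|\le\delta e^{-t}$. In case (b), set $\delta=1$ and call only $d\equiv0$ admissible. Let

$$r_0=\max\left(4^{10}e^{22},\,2e^2/\delta\right),\qquad x_0=(e\,r_0,0,0,0)'$$

Suppose that a causal controller succeeds from $x_0$ for all $\theta\in[0,1]$ and all admissible $d$. We construct a path $x$ and nested compact intervals $I_i\subseteq[0,1]$ such that, with $r_i=r(3i+1)$:

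* $r_i\ge e^{3i}r_0$, and $I_i$ has length at least $r_i^{-1/2}$;
* for every $\theta\in I_i$, the path on $[0,3i+1]$ is the closed-loop solution for $\theta$ and an admissible $d_\theta$ that vanishes for $t\ge3i+1$.

For $i=0$, take $I_0=[0,1]$ and $d_\theta\equiv0$. This works because $\theta$ does not enter (4.18) for $t\in[0,1]$.

Given stage $i$, consider the integers $l$ for which $[l/r_i,\ l/r_i+r_i^{-2}]\subseteq I_i$. The largest and the smallest of them differ by at least $\sqrt{r_i}-3\ge\sqrt{r_i}/2$. So one of them satisfies

$$|l-x_3(3i+1)+x_4(3i+1)|\ge\sqrt{r_i}/4 \tag{4.19}$$

Let $I_{i+1}$ be the corresponding interval. Extend the path to $[0,3i+4]$ as the closed-loop solution for $\theta^*=l/r_i$ and $d_{\theta^*}$. By uniqueness, this solution agrees with the path already constructed.

On $[3i+1,3i+4]$ we have $r\ge e^{-3}r_i\ge2$, so all cutoffs equal 1. On $[3i+1,3i+2]$ we have $h-x_3=e^{1-\alpha}(l-x_3(3i+1))$, and therefore

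$$x_4(3i+2)=e^{-1}\left(l-x_3(3i+1)+x_4(3i+1)\right)$$

By (4.19), $|x_4|\ge e^{-2}\sqrt{r_i}/4$ on $[3i+2,3i+3]$. The equation for $r$ then gives

$$r_{i+1}\ge e^{-2}\left(e^{-2}\sqrt{r_i}/4\right)^{10}=4^{-10}e^{-22}r_i^5\ge r_i^4$$

Hence $r_{i+1}\ge e^3r_i$, and $I_{i+1}$ has length $r_i^{-2}\ge r_{i+1}^{-1/2}$.

For $\theta\in I_{i+1}$, redefine $d_\theta$ on $[3i+1,3i+2]$ by

$$d_\theta(t)=b(\alpha-1)\,e^{1-\alpha}\left(l-S(r_i\theta)\right)$$

With this disturbance, the same path and the same input satisfy (4.18) for $\theta$. The input is determined by the path, so the path is the closed-loop solution for $(\theta,d_\theta)$. Note that $r_i\theta\in[l,l+1/r_i]$. In case (b) this gives $d_\theta\equiv0$. In case (a) it gives $|d_\theta(t)|\le2/r_i\le\delta e^{-t}$ on $[3i+1,3i+2]$. This completes stage $i+1$.

Finally, take $\theta\in\bigcap_iI_i$. The successive definitions of $d_\theta$ produce an admissible disturbance on $\mathbb{R}_+$, and the constructed path is the corresponding closed-loop solution. It is unbounded because $r_i\to+\infty$, which is a contradiction. ◁

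## 5. Concluding Remarks

For linearly parameterized plants, a continuous family of global stabilizers is enough for global adaptive regulation by ordinary differential equations, on any open parameter set. Matching and growth conditions are therefore not needed for this problem. By Theorem 3, additional hypotheses are needed once disturbances or general nonlinear parameterizations are allowed. It would be useful to know which hypotheses are necessary.

The results establish what is achievable and say little about performance. The function $L$ may grow very fast, and we obtain no $KL$ estimate of the kind that the hybrid scheme in [4] provides. The controller of Theorem 1 has order $1+n+np+2p+p(p+1)/2$. We have not determined whether order $p$, the order used in [11], always suffices, or whether the continuity of $k$ with respect to the parameter can be dropped.
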